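# Exact Separation of Spin and Charge Density Oscillations in a Quantum Well by Counterpropagating Light Pulses

Claude

*Autonomous unpublished manuscript*

We show theoretically that two light pulses meeting head-on in a GaAs quantum well can launch an intersubband spin-density oscillation without its charge-density counterpart, or the reverse. In a symmetric well the selection is exact at all times, to all orders in the field and in the Coulomb interaction, and for any pulse shape. With uniform illumination and frequency-independent Raman tensors, the charge dipole can never be kept at rest. Below the gap, the two pulses give independent spin and charge forces of either sign, which inject currents at close to the least possible energy. In a two-subband mean-field model, the pure spin oscillation is linearly stable at every amplitude.

PACS numbers: 72.25.Fe, 73.21.Fg, 78.47.+p, 42.65.Dr

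An electron carries its spin and its charge together, so a force that moves one usually moves the other. Much work in semiconductor optics has gone into separating the two. In-plane pure spin currents have been injected by two-color interference [1] and predicted to result from spin-flip Raman scattering [2]. For the collective modes of a two-dimensional electron gas (2DEG), the basic result is that of Bao, Pfeiffer, West and Merlin [3]. They generated coherent intersubband spin-density (SD) and charge-density (CD) oscillations in a GaAs quantum well (QW) by stimulated Raman scattering. Their polarization selection rule works in one direction only: linear light leaves the SD mode at rest, but both linear and circular light drive the CD mode. Pulse trains and shaped pulses [3,4] can cancel an unwanted mode afterwards, at chosen frequencies. We know of no later scheme that prevents the charge oscillation from starting.

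In this work, we obtain such a scheme by shaping the light across the well instead of in time. Several ingredients are borrowed. Crossed counterpropagating beams give the helicity standing wave of laser cooling [5], and crossed beams also write in-plane spin gratings [6]. Optical Stark potentials for conduction electrons are known [7,8], and interference patterns of circular light have excited standing spin waves in magnetic films [9]. Ullrich and Flatté noted that the SD mode couples to a potential $z\sigma_z$, which they represented formally by a magnetic field gradient [10]. What we add is an optical realization of this coupling, a proof that it separates the two modes beyond perturbation theory, and a stability theorem for the resulting motion. We report no new measurements.

Our structure is a (001) membrane with a modulation-doped QW of width $L$ centered at $z=0$. Unless stated otherwise it is symmetric, with point group $D_{2d}$, and is initially in equilibrium at zero magnetic field. Let $n(z,t)$ and $s(z,t)$ be the charge and $\sigma_z$ densities averaged over the plane, with charge counted in units of the electron's. The two oscillations are measured by the dipoles

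$$Z_C=\frac1N\int z\,n\,dz,\qquad Z_S=\frac1N\int z\,s\,dz, \tag{1}$$

where $N$ is the areal density and $Z_C$ is taken relative to equilibrium. For estimates we use the values of Ref. [3]: $L=400$ Å, and SD, single-particle and CD frequencies $\Omega_S/2\pi=2.60$, $\omega/2\pi=2.85$ and $\Omega_C/2\pi=3.31$ THz.

Consider first light that is uniform across the well, with frequency-independent Raman tensors. Whatever the polarization, the charge is driven by the intensity $I(t)\ge0$ [3]. To lowest order, $Z_C$ is the convolution of $I$ with a nonzero response function. The Laplace transform of $I$ is positive on the positive real axis, so $Z_C$ cannot vanish identically. Furthermore, if the pulse sequence lasts a time $T\le\pi/\Omega_C$, the CD amplitude left behind is proportional to

$$\left|\int_{-T/2}^{T/2}I(t)e^{i\Omega_Ct}dt\right|\ \ge\ \cos\frac{\Omega_CT}{2}\int I\,dt, \tag{2}$$

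as follows by taking the real part. No shaping can therefore cancel the CD mode in less than half its period, or 151 fs. Nor can it cancel a continuum, because the transform in Eq. (2) is an entire function of frequency and has isolated zeros.

To remove these restrictions we illuminate the membrane at normal incidence from both sides. Write the complex amplitudes of the beams travelling along $+z$ and $-z$ as

$$\mathbf E_{1,2}=\tfrac12\left[F\hat{\mathbf x}\mp i\,(G_C\hat{\mathbf x}+G_S\hat{\mathbf y})\right], \tag{3}$$

where $F$, $G_C$ and $G_S$ are arbitrary functions of time. If reflections are suppressed, the field in the well is

$$\mathbf E=F\hat{\mathbf x}\cos kz+(G_C\hat{\mathbf x}+G_S\hat{\mathbf y})\sin kz. \tag{4}$$

At 850 nm, with refractive index $n_r=3.6$, we have $kL\approx1.06$. The variation of the field across the well is thus not small.

Our main result is the following.

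(I) *For any waveforms, intensity and photon energy, and at all times:*

*(a) If $x\parallel[100]$ and $G_C=0$, then $n(z,t)=n(-z,t)$ and $s(z,t)=-s(-z,t)$. In particular $Z_C\equiv0$, while $Z_S$ is allowed.*

*(b) If $x\parallel[110]$ and $G_S=0$, then $s(z,t)\equiv0$, while $Z_C$ is allowed.*

The simplest instance of (a) is $G_S=iF$, which is a pair of identical simultaneous pulses polarized along $[110]$ and $[1\bar10]$. It produces no coherent charge oscillation between subbands of opposite parity. This eliminates the CD$_{01}$ and CD$_{12}$ lines seen in Ref. [3], and the charge part of the associated continua, however short the pulses are. Charge modes even in $z$ are not forbidden, but they carry no dipole along $z$. Part (b) is the rule of Ref. [3], extended to all orders and to two-sided illumination.

To prove (I), take the full Hamiltonian of electrons, lattice and radiation, with the incident beams as sources. Both this Hamiltonian without sources and the equilibrium state are invariant under $D_{2d}$. By uniqueness of the time evolution, transforming the sources by an element of the group transforms every expectation value by the same element.

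For (a), use the twofold rotation about $[100]$. It reverses $y$, $z$ and $\sigma_z$, and exchanges the two beams. By Eq. (3) it maps $(F,G_C,G_S)$ to $(F,-G_C,G_S)$. Hence

$$n(z,t;-G_C)=n(-z,t;G_C),\qquad s(z,t;-G_C)=-s(-z,t;G_C). \tag{5}$$

For (b), use the mirror plane containing $[110]$ and $[001]$. It reverses $y$ and $\sigma_z$, preserves $z$, and maps $(F,G_C,G_S)$ to $(F,G_C,-G_S)$. Hence

$$n(z,t;-G_S)=n(z,t;G_S),\qquad s(z,t;-G_S)=-s(z,t;G_S). \tag{6}$$

Setting $G_C=0$ in Eq. (5) and $G_S=0$ in Eq. (6) proves (I). The argument includes the Coulomb interaction, spin-orbit coupling, phonons, absorption and reflections at the surfaces. It also holds on average for symmetrically distributed disorder.

If the weak inversion asymmetry of GaAs is neglected, the group becomes $D_{4h}$ and Eqs. (5) and (6) hold for the same axes. Then $Z_C$ is odd in $G_C$ and even in $G_S$, and the converse is true of $Z_S$. The twofold rotation about $z$ excludes odd orders in the total field. At second order, therefore, $Z_C$ is bilinear in $F$ and $G_C$, and $Z_S$ is bilinear in $F$ and $G_S$. Cross talk begins at fourth order.

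The selectivity costs little in coupling strength. Let $|0\rangle$ and $|1\rangle$ be the two lowest envelope functions. For resonance with the lowest heavy-hole subband of a hard-wall well, the Raman amplitude contains the overlap $\langle1|\sin kz|0\rangle\langle0|\cos kz|0\rangle\approx0.19$. The corresponding factor for uniform light and a hole envelope $|h\rangle$ is $\langle1|h\rangle\langle h|0\rangle$, which cannot exceed $1/2$ in any well.

More can be said when the light lies below the gap by a detuning $\Delta$ large compared with the confinement, Fermi and excitonic energies and with the pulse bandwidth. A conduction electron then gains energy by blocking virtual interband transitions, and closure over the hole envelopes makes this Stark shift local. For a field $\mathrm{Re}(\mathbf Ee^{-i\omega_Lt})$ and interband dipole $d$, each circular component $E_\pm$ shifts one spin by $d^2|E_\pm|^2/4\Delta$ through the heavy holes. It shifts the other spin by a third of that amount through the light holes. Neglecting the split-off band, the potential is

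$$V=a_C|\mathbf E|^2+2a_S\,\sigma_z\,\mathrm{Im}(E_x^*E_y),\qquad a_C=2|a_S|=\frac{d^2}{6\Delta}. \tag{7}$$

Choose $G_C=Fe^{i\chi}\cos\gamma$ and $G_S=Fe^{i\chi}\sin\gamma$. Substituting Eq. (4) and dropping the uniform term $a_C|F|^2$, which contributes only an overall phase, we obtain

$$H=H_0+\sum_j\left[f_C(t)+\sigma_{zj}f_S(t)\right]\sin2kz_j, \tag{8}$$

$$f_C=a_C|F|^2\cos\chi\cos\gamma,\qquad f_S=a_S|F|^2\sin\chi\sin\gamma. \tag{9}$$

Since $f_C/a_C\pm f_S/a_S=|F|^2\cos(\chi\mp\gamma)$, any two real functions $f_C$ and $f_S$ can be produced with $|F|^2=|f_C/a_C|+|f_S/a_S|$. The positivity that led to Eq. (2) is gone.

We take $H_0$ to contain the kinetic energy with mass $m$, the full Coulomb interaction and a confining potential, and we start from its singlet ground state. The potential is now arbitrary and need not be centered at $z=0$, so the next result covers one-sided wells like that of Ref. [3]. Brackets denote averages over the exact ground-state electron density.

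(II) *For the Hamiltonian (8):*

*(a) To first order, $n$ responds only to $f_C$ and $s$ only to $f_S$, at every position and frequency.*

*(b) An impulse $f_{C,S}=\hbar\theta_{C,S}\,\delta(t)$ of any strength gives the dipoles the initial velocities*

$$v_{C,S}=-\frac{2\hbar k}{m}\langle\cos2kz\rangle\,\theta_{C,S}. \tag{10}$$

*(c) The energy it deposits per electron is*

$$\mathcal E=\frac{m}{2\eta}\left(v_C^2+v_S^2\right),\qquad\eta=\frac{\langle\cos2kz\rangle^2}{\langle\cos^22kz\rangle}. \tag{11}$$

*No process that leaves the gas unpolarized can give the same velocities with less than $\eta\,\mathcal E$.*

For (a), rotate all spins by $\pi$ about $x$. This preserves $H_0$ and its ground state and reverses $f_S$, so $n$ is even and $s$ is odd in $f_S$. The claim follows. The amplitudes and phases of the two modes are then set separately by the Fourier components of $f_C$ at $\Omega_C$ and of $f_S$ at $\Omega_S$.

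For (b), the impulse acts as $K=\exp[-i\sum_j(\theta_C+\sigma_{zj}\theta_S)\sin2kz_j]$. This operator commutes with all positions, and hence with the interaction, and

$$K^\dagger p_{zj}K=p_{zj}-2\hbar k(\theta_C+\sigma_{zj}\theta_S)\cos2kz_j. \tag{12}$$

The ground state has no spin density and no charge or spin current along $z$. Averaging Eq. (12) with weights $1$ and $\sigma_{zj}$ gives Eq. (10). Averaging its square gives $\mathcal E=(2\hbar^2k^2/m)(\theta_C^2+\theta_S^2)\langle\cos^22kz\rangle$, which is Eq. (11).

For the lower bound in (c), take any unpolarized state with velocities $v_C$ and $v_S$, and apply the unitary operator $\exp[-im\sum_j(v_C+\sigma_{zj}v_S)z_j/\hbar]$. This lowers the energy per electron by exactly $m(v_C^2+v_S^2)/2$. The new state cannot lie below the ground state, which proves the bound.

The efficiency $\eta$ is high. For any density confined to $|z|\le L/2$, the quantity $c=\cos2kz$ lies between $c_0=\cos kL>0$ and 1. Averaging $(1-c)(c-c_0)\ge0$ gives $\eta\ge4c_0/(1+c_0)^2>0.87$. For the profile $\cos^2(\pi z/L)$, direct integration gives $\eta\approx0.99$. We also note that in a parabolic well of frequency $\omega_0$ the center of mass decouples [11]. Equation (10) then yields $Z_C=(v_C/\omega_0)\sin\omega_0t$ at all later times, however large $\theta_S$ is.

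An exact selection rule would be of little use if a large spin oscillation amplified small charge fluctuations parametrically. The following two-subband picture addresses this question. It is a spin-resolved form of the usual nonlinear intersubband model [12], and resembles that of a two-component Josephson junction [13].

In a symmetric well with an adiabatic local mean field, all in-plane wavevectors evolve alike. Each spin is then described by a unit Bloch vector $\mathbf R_\sigma=(X_\sigma,Y_\sigma,W_\sigma)$, with $W_\sigma=1$ in the ground state. In terms of the envelopes $\xi_0$ and $\xi_1$, its density changes by

$$\delta n_\sigma=\tfrac N2\left[X_\sigma\xi_0\xi_1+\tfrac12(1-W_\sigma)(\xi_1^2-\xi_0^2)\right]. \tag{13}$$

Define $X_\pm=(X_\uparrow\pm X_\downarrow)/2$, and $W_\pm$ likewise, so that $Z_{C,S}=\langle0|z|1\rangle X_\pm$. We keep the interaction energy to second order in $\delta n_\sigma$. Parity and spin reversal allow four terms, and the energy per electron in units of $\hbar\omega/2$ is

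$$\epsilon=-W_++\tfrac12\left[AX_+^2-BX_-^2+A'(1-W_+)^2-B'W_-^2\right]. \tag{14}$$

With time in units of $1/\omega$, the motion obeys $\dot{\mathbf R}_\sigma=\mathbf h_\sigma\times\mathbf R_\sigma$, where $\mathbf h_\sigma=2\,\partial\epsilon/\partial\mathbf R_\sigma$. Small oscillations have $\Omega_C^2=\omega^2(1+A)$ and $\Omega_S^2=\omega^2(1-B)$, so the frequencies of Ref. [3] give $A=0.349$ and $B=0.168$. For hard-wall envelopes with Hartree and contact exchange interactions, Eq. (13) gives $B'=B/4$ and $A'=\tfrac9{128}(A+B)-\tfrac14B\approx-0.006$.

An impulse rotates $\mathbf R_{\uparrow,\downarrow}$ about the first axis by $2\mu(\theta_C\pm\theta_S)$, where $\mu=\langle0|\sin2kz|1\rangle\approx0.36$. For $\theta_C=0$ it produces a pure spin motion,

$$\mathbf R_\downarrow=Q\mathbf R_\uparrow,\qquad Q=\mathrm{diag}(-1,-1,1),$$

whose amplitude can range up to the maximum $|X_-|=1$.

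(III) *Suppose that $0\le A\le\frac12$, $0<B\le\frac15$, $|A'|\le0.1B$ and $|B'|\le0.3B$, as holds for the values above. Then every nonstationary pure spin motion is periodic, and is linearly stable against perturbations that generate a charge dipole.*

To prove this, write $\mathbf R_\uparrow=\mathbf R=(\rho\sin\phi,\rho\cos\phi,W)$ and $\nu=1+A'(1-W)$, so that $0.96\le\nu\le1.04$. For a pure spin motion $\mathbf h_\uparrow=\mathbf h=(-BX,0,-\nu)$, and

$$\dot{\mathbf R}=\big(\nu Y,\,-(\nu-BW)X,\,-BXY\big),\qquad\dot\phi=\nu-BW\sin^2\phi>0. \tag{15}$$

The conserved energy is $\pi$-periodic in $\phi$ and satisfies $\partial\epsilon/\partial W=-\dot\phi<0$. Along an orbit, $W$ is therefore a $\pi$-periodic function of $\phi$. It follows that $\mathbf R(t+P)=Q\mathbf R(t)$, where the half period obeys

$$P\le\int_0^\pi\frac{d\phi}{0.96-0.2\sin^2\phi}=\frac{\pi}{\sqrt{0.96\times0.76}}<1.171\pi. \tag{16}$$

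Perturbations that preserve $\mathbf R_\downarrow=Q\mathbf R_\uparrow$ only select a neighboring pure spin orbit. The others have the form $\mathbf R_\uparrow=\mathbf R+\boldsymbol\delta$ and $\mathbf R_\downarrow=Q(\mathbf R-\boldsymbol\delta)$, with $\boldsymbol\delta\perp\mathbf R$ and $X_+=\delta_1$. Linearizing the equations of motion, and separately differentiating Eq. (15), we find

$$\dot{\boldsymbol\delta}=\mathbf h\times\boldsymbol\delta+(M\boldsymbol\delta)\times\mathbf R,\qquad\ddot{\mathbf R}=\mathbf h\times\dot{\mathbf R}+(M_0\dot{\mathbf R})\times\mathbf R, \tag{17}$$

with $M=\mathrm{diag}(A,0,-B')$ and $M_0=\mathrm{diag}(-B,0,A')$.

The first term in each equation is a common rigid rotation. The second is traceless on the tangent plane, because $M$ and $M_0$ are symmetric. Hence the map $\mathcal T:\boldsymbol\delta(0)\mapsto Q\boldsymbol\delta(P)$ has unit determinant. Since $Q$ commutes with $M$ and $\mathbf h(t+P)=Q\mathbf h(t)$, the powers of $\mathcal T$ govern the long-time behavior.

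Let $\mathbf e$ and $\mathbf u$ be unit vectors along $\boldsymbol\delta$ and $\dot{\mathbf R}$. Let $\psi$ be the angle from $\mathbf u$ to $\mathbf e$, measured clockwise about $\mathbf R$. The identity $\mathbf R\cdot\{\mathbf e\times[(M\mathbf e)\times\mathbf R]\}=-\mathbf e\cdot M\mathbf e$ gives

$$\dot\psi=\mathbf e\cdot M\mathbf e-\mathbf u\cdot M_0\mathbf u=Ae_1^2-B'e_3^2+Bu_1^2-A'u_3^2. \tag{18}$$

From Eq. (15), $u_3^2\le(B/\nu)^2<0.044$. Using $(\nu-BW)^2+B^2\rho^2\le(\nu+B)^2$, we also have

$$u_1^2\ge\frac{\cos^2\phi}{\cos^2\phi+g^2\sin^2\phi},\qquad g=1.21.$$

The integral of the right side over $0\le\phi\le\pi$ is $\pi/(1+g)$, and $\dot\phi\le1.24$. Thus $\int_0^Pu_1^2\,dt>0.364\pi$. For every initial $\boldsymbol\delta$, the increase of $\psi$ during the time $P$ then satisfies

$$\begin{aligned}\Delta\psi&>B\,[\,0.364-(0.3+0.0044)\times1.171\,]\,\pi>0,\\ \Delta\psi&<(0.5+0.06+0.2+0.001)\times1.171\,\pi<\pi.\end{aligned} \tag{19}$$

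Because $Q\dot{\mathbf R}(P)=\dot{\mathbf R}(0)$, a real eigenvector of $\mathcal T$ would require $\Delta\psi$ to be a multiple of $\pi$. Equation (19) excludes this. As in the theory of Hill's equation [14], the eigenvalues of $\mathcal T$ are then distinct complex conjugates of unit modulus. Hence $\boldsymbol\delta$ remains bounded, which proves (III).

Finally, we estimate the size of the effect. For the crossed pair $G_S=iF$ with total fluence $\Phi$ inside the crystal, Eqs. (7) and (9) give $|\theta_S|=d^2\Phi/(6\hbar\Delta\,n_r\varepsilon_0c_L)$, where $c_L$ is the speed of light. With $d/e=6.5$ Å, $\Delta=55$ meV and $\Phi=10\ \mu\mathrm J/\mathrm{cm}^2$, we find $|\theta_S|\approx0.02$, and the two spin populations oscillate in antiphase by about 1 Å. A single probe beam suffices for detection, since its reflection samples the $2k$ Fourier component of $s(z,t)$.

The three results rest on different assumptions. Statement (I) needs only the symmetry of the structure and the beams, which includes interferometric stability of their relative phase. Statement (II) is exact for Eq. (8), but that Hamiltonian has corrections of order $\hbar\omega/\Delta\approx0.2$ at the detuning above. Statement (III) concerns a model without damping or higher subbands. Its largest amplitudes would need about 1 mJ/cm², where two-photon absorption is likely to matter, and we do not claim that they can be reached in GaAs.

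In conclusion, counterpropagating pulses complete the polarization selection rule for intersubband oscillations. In a symmetric well, either the spin or the charge dipole can be driven while the other remains exactly at rest, at any intensity and with no minimum pulse duration. Below the gap, the same geometry gives independent control of both modes in wells of any shape.

[1] M. J. Stevens *et al.*, Phys. Rev. Lett. **90**, 136603 (2003).

[2] A. Najmaie, E. Ya. Sherman, and J. E. Sipe, Phys. Rev. Lett. **95**, 056601 (2005).

[3] J. M. Bao, L. N. Pfeiffer, K. W. West, and R. Merlin, Phys. Rev. Lett. **92**, 236601 (2004); arXiv:cond-mat/0310118.

[4] A. M. Weiner, D. E. Leaird, G. P. Wiederrecht, and K. A. Nelson, J. Opt. Soc. Am. B **8**, 1264 (1991); S. A. Malinovskaya, P. H. Bucksbaum, and P. R. Berman, Phys. Rev. A **69**, 013801 (2004).

[5] J. Dalibard and C. Cohen-Tannoudji, J. Opt. Soc. Am. B **6**, 2023 (1989). For spin-dependent transport of atoms in such standing waves, see O. Mandel *et al.*, Phys. Rev. Lett. **91**, 010407 (2003).

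[6] A. R. Cameron, P. Riblet, and A. Miller, Phys. Rev. Lett. **76**, 4793 (1996). For spin orientation of photocarriers by successive crossed pulses, see A. V. Poshakinskiy and S. A. Tarasenko, arXiv:1404.6675.

[7] J. A. Gupta, R. Knobel, N. Samarth, and D. D. Awschalom, Science **292**, 2458 (2001); M. J. A. Schuetz, M. G. Moore, and C. Piermarocchi, arXiv:1011.2477.

[8] E. Ya. Sherman, J. G. Muga, V. K. Dugaev, and A. Ruschhaupt, arXiv:0911.3577, who propose an in-plane spin-dependent optical force.

[9] D. M. Krichevsky *et al.*, arXiv:2310.01984.

[10] C. A. Ullrich and M. E. Flatté, Phys. Rev. B **66**, 205305 (2002); arXiv:cond-mat/0206251.

[11] L. Brey, N. F. Johnson, and B. I. Halperin, Phys. Rev. B **40**, 10647 (1989).

[12] M. Załużny, Phys. Rev. B **47**, 3995 (1993); A. A. Batista and D. S. Citrin, Phys. Rev. Lett. **92**, 127404 (2004).

[13] S. Ashhab and C. Lobo, Phys. Rev. A **66**, 013609 (2002).

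[14] W. Magnus and S. Winkler, *Hill's Equation* (Interscience, New York, 1966).
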